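\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}}{\hfill$\square$\vskip.4cm}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\FTW}{F_{\mathrm{TW}}}

\title{The Length of the Longest Increasing Subsequence after Random Adjacent Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interchange process on $\{1,\dots,n\}$ starts from the identity permutation and swaps each pair of neighboring entries at rate one. We prove that the length of its longest increasing subsequence at time $t$ is asymptotic to $2\sum_x\sqrt{p_t(x,x)}$, where $p_t$ is the transition kernel of a single entry, as $n$ and $t$ tend to infinity in any manner. We also prove that the distribution of this length has a cutoff at time $n^2\log n/(3\pi^2)$, which is two thirds of the mixing time. Inside the cutoff window the limit is an explicitly shifted Tracy--Widom law.
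\end{abstract}

\section{Main Result}

Longest increasing subsequences are well understood for uniform permutations, and for several non-uniform models whose probabilities have a product formula. We consider a model with no such formula: a deck of cards that has been partly shuffled by swapping neighbors. The definitions and theorems come first, followed by a discussion of earlier work.

Let $\tau_x\in S_n$ be the transposition of $x$ and $x+1$. The interchange process $(\sigma_t)_{t\ge0}$ starts at the identity and jumps from $\sigma$ to $\sigma\tau_x$ at rate one, for each $1\le x<n$. We write $\nu_t$ for the law of $\sigma_t$. Reversing the order of the swaps shows that $\sigma_t^{-1}$ also has law $\nu_t$. The quantity we study is
$$
\ell(\sigma)=\max\{k:\ \sigma(x_1)<\dots<\sigma(x_k)\text{ for some }x_1<\dots<x_k\}.
$$
Each card performs a random walk on the segment, so that
\begin{equation}\label{eq:kernel}
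p_t(x,y):=\P\{\sigma_t(x)=y\}=\frac1n\Big(1+\sum_{k=1}^{n-1}e^{-\lambda_kt}\varphi_k(x)\varphi_k(y)\Big),
\end{equation}
where $\varphi_k(x)=\sqrt2\cos(\pi k(x-\frac12)/n)$ and $\lambda_k=4\sin^2(\pi k/2n)$. Define
$$
\Lambda=\Lambda(n,t)=2\sum_{x=1}^n\sqrt{p_t(x,x)},\qquad W=\min\{\sqrt t,n\}.
$$
Throughout, $c$ and $C$ denote positive absolute constants whose values may change. Our first result is a law of large numbers, valid on all time scales.

\begin{thm}\label{thm:LLN}
For all $n\ge2$ and $t\ge1$,
$$
\E\left|\frac{\ell(\sigma_t)}{\Lambda(n,t)}-1\right|\le CW^{-1/13}.
$$
\end{thm}

\begin{remark}
If $1\ll t\ll n^2$, the local central limit theorem gives $\Lambda\sim2n(4\pi t)^{-1/4}$. If $t/n^2\to s\in(0,\infty)$, then (\ref{eq:kernel}) gives
$$
\frac{\Lambda}{\sqrt n}\to2\int_0^1\Big(1+2\sum_{k\ge1}e^{-\pi^2k^2s}\cos^2(\pi kx)\Big)^{1/2}dx .
$$
\end{remark}

Our second result determines how long it takes to randomize $\ell$. Let $\FTW$ be the GUE Tracy--Widom distribution function.

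\begin{thm}\label{thm:cutoff}
Suppose that
$$
t_n=\frac{n^2}{\pi^2}\Big(\frac13\log n+\beta_n\Big)\ge0,\qquad \beta_n\to\beta\in[-\infty,\infty].
$$
Then, for every real $z$,
$$
\lim_{n\to\infty}\P\{\ell(\sigma_{t_n})\le2\sqrt n+zn^{1/6}\}=\FTW(z-e^{-\beta}).
$$
The right side means $0$ if $\beta=-\infty$, and $\FTW(z)$ if $\beta=\infty$.
\end{thm}

Thus the Kolmogorov distance between the law of $\ell(\sigma_t)$ and its equilibrium law falls from $1$ to $0$ in a window of order $n^2$ around $n^2\log n/(3\pi^2)$. The permutation itself mixes only at time $(1+o(1))n^2\log n/(2\pi^2)$, by the work of Wilson \cite{Wilson} and Lacoin \cite{Lacoin}. We do not identify the law of the fluctuations at times before the window.

For uniform permutations, the asymptotic $2\sqrt n$ is due to Vershik and Kerov \cite{VK} and Logan and Shepp \cite{LS}. We will need later refinements. For a finite planar set $\xi$, let $\ell(\xi)$ be the largest size of a chain in $\xi$, that is, a subset increasing in both coordinates. Let $L(v)$ be the value of $\ell$ for a Poisson process of constant intensity $v$ on $[0,1]^2$.

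\begin{prop}\label{prop:uniform}
(a) For all $v\ge0$, we have $\E|L(v)-2\sqrt v|\le C(1+v^{1/6})$.

(b) As $v\to\infty$, the variable $v^{-1/6}(L(v)-2\sqrt v)$ converges in distribution to $\FTW$.

(c) For fixed $\kappa>0$, all longest chains lie in $\{|x-y|\le\kappa\}$ with probability tending to one as $v\to\infty$.
\end{prop}

Parts (a) and (b) come from Baik, Deift and Johansson \cite{BDJ}, and part (c) from Deuschel and Zeitouni \cite{DZ}. Their statements for a fixed number of points give these versions by conditioning. By a monotone change of coordinates, a Poisson process with product intensity $r(x)r(y)$ has $\ell$ distributed as $L((\int r)^2)$.

The starting point of this paper is the work of Mueller and Starr \cite{MS}, who proved a law of large numbers for Mallows permutations with $n(1-q)$ convergent. They represent the permutation by a mean field Gibbs measure on points in the plane. Inside a small box the interaction is weak. Resampling the points one at a time then traps them between two samples of independent points, and monotonicity of $\ell$ transfers the uniform result.

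Other regimes of the Mallows measure were treated by Bhatnagar and Peled \cite{BP} and Basu and Bhatnagar \cite{BB}. Zhong \cite{Zhong} treated Mallows models with the $L^1$ and $L^2$ distances, and Borga and Dubach \cite{BD} treated Luce permutations. Gladkich and Peled \cite{GP} proposed that results on the Mallows measure should have analogues for other permutations whose graph lies in a band, with the interchange process as one example.

For the interchange process, the number of inversions was studied by Berestycki and Durrett \cite{BeD}, and the diffusive limit of the trajectories by Rahman and Vir\'ag \cite{RV}. Such limits do not determine $\ell$, whose order of magnitude can be changed by moving $o(n)$ cards. After the mixing time, the behavior of $\ell(\sigma_t)$ follows from \cite{BDJ,Lacoin}. We know of no previous asymptotic formula for it at diverging times before the mixing time.

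The obstacle to the method of \cite{MS} is that we have no pointwise bounds on the conditional distributions of $\nu_t$. We use entropy production to replace $\nu_t$ by a measure that does have such bounds. This step borrows from the entropy methods of Guo, Papanicolaou and Varadhan \cite{GPV} and Yau \cite{Yau}, and from the two-scale decomposition in \cite{GOVW}. Dividing the deck into blocks also plays a role in \cite{Lacoin}, and the eigenfunction we use is of the kind introduced in \cite{Wilson}.

Sections \ref{sec:tables} to \ref{sec:coupling} set out the main steps as lemmas, and Section \ref{sec:completion} deduces the two theorems. The lemmas are proved in Sections \ref{sec:lemmas} and \ref{sec:hard}.

\section{Tables of block counts}\label{sec:tables}

Write $\lambda=\lambda_1$, $\varphi=\varphi_1$ and $\theta=e^{-\lambda t}$. We first record some standard estimates for one card.

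\begin{lemma}\label{lem:heat}
For $t\ge1$ and all $x,x',y$,
$$
\frac cW\le p_t(x,x)\le\frac CW,\qquad p_t(x,y)^2\le p_t(x,x)p_t(y,y),\qquad
|p_t(x,y)-p_t(x',y)|\le\frac{C|x-x'|}{W^2}.
$$
In particular, $\Lambda$ is of order $n/\sqrt W$. If $\lambda t\ge1$, then
\begin{equation}\label{eq:onemode}
np_t(x,y)=1+\theta\varphi(x)\varphi(y)+O(\theta^2).
\end{equation}
\end{lemma}

Given an integer $1\le K\le n$, put $w=n/K$. Divide $(0,n]$ into half-open intervals $I_1,\dots,I_K$ with integer endpoints and lengths $w_a\in\{\lfloor w\rfloor,\lceil w\rceil\}$. We call these intervals {\em blocks}, and the rectangles $I_a\times I_b$ {\em cells}. The {\em table} $N=N(\sigma)$ has entries
$$
N_{ab}=\#\{x\in I_a\cap\mathbf Z:\ \sigma(x)\in I_b\}.
$$
Let $G=G_1\times\dots\times G_K$, where $G_a$ permutes the integers in $I_a$. The permutations with the same table as $\sigma$ form the double coset $G\sigma G$. Under $\nu_t$, the mean of $N_{ab}$ is
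$$
m_{ab}=\sum_{x\in I_a}\sum_{y\in I_b}p_t(x,y).
$$

The positions of a fixed set of cards form a symmetric exclusion process with a deterministic initial state. Borcea, Br\"and\'en and Liggett \cite{BBL} proved that its law is strongly Rayleigh at all times. We use the following consequence.

\begin{prop}\label{prop:BBL}
For all $A,B\subseteq\{1,\dots,n\}$, the variable $|\sigma_t(A)\cap B|$ is distributed as a sum of independent Bernoulli variables.
\end{prop}

Suppose $X$ and $Y$ are independent, and each is either Poisson or a sum of independent Bernoulli variables. If $\E Y-\E X\ge\Delta>0$, then
\begin{equation}\label{eq:Bernstein}
\P\{X\ge Y\}\le2e^{-c\Delta^2/\E Y},\qquad \E[X;X>Y]\le\E X\cdot\P\{X\ge Y\}.
\end{equation}
The first bound follows from Bernstein's inequality. The second holds because the size-biased version of $X$ is stochastically at most $X+1$.

Let $u$ be the uniform measure on $S_n$, and let $\langle\cdot\rangle$ denote its expectation. Put $f_t=d\nu_t/du$ and $\nabla_xg(\sigma)=g(\sigma\tau_x)-g(\sigma)$. Writing $H(\cdot\,|\,\cdot)$ for relative entropy, define
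$$
H(t)=H(\nu_t\,|\,u),\qquad D(t)=\sum_{x=1}^{n-1}\big\langle(\nabla_x\sqrt{f_t})^2\big\rangle .
$$
Let $\bar\nu_t$ be the measure that gives the table the same law as $\nu_t$ does, but is uniform conditionally on the table.

\begin{lemma}\label{lem:entropy}
(a) The function $D$ is non-increasing, and $H'(t)\le-2D(t)$ for $t>0$.

(b) For every $K$, we have $H(\nu_t\,|\,\bar\nu_t)\le Cw^2\log(2w)\,D(t)$.

(c) For $t\ge1$, we have $D(t)\le CnW^{-2}\log(2W)$.
\end{lemma}

\section{A Boltzmann-Gibbs approximation}\label{sec:Gibbs}

The measure $\bar\nu_t$ is accurate enough for Theorem \ref{thm:LLN}. For Theorem \ref{thm:cutoff} we need cells so large that their counts have relative error $o(n^{-1/3})$. At that size we must retain a small interaction inside the blocks. In this section we assume that $n$ is large and
\begin{equation}\label{eq:parameters}
\theta\le n^{-1/15},\qquad \eta:=\max\{\theta,n^{-1/3}\},\qquad K:=\lfloor\eta n^{49/100}\rfloor .
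\end{equation}
These choices give
\begin{equation}\label{eq:Kbounds}
n^{1/7}\le K\le n^{1/2},\qquad n^{1/50}\le n\eta^2/K^2\le4n^{1/50}.
\end{equation}
Let $\bar\varphi(x)$ be the value of $\varphi$ at the first integer of the block containing $x$. Define
$$
V_1(\sigma)=\theta\sum_x\varphi(x)\bar\varphi(\sigma(x)),\qquad V_2(\sigma)=V_1(\sigma^{-1}),\qquad V=V_1+V_2,
$$
and let $\mu$ be the probability measure on $S_n$ proportional to $e^V$. For $\gamma\in G$,
\begin{equation}\label{eq:invariance}
V_1(\gamma\sigma)=V_1(\sigma),\qquad V_2(\sigma\gamma)=V_2(\sigma).
\end{equation}
Consequently, if $x$ and $x+1$ belong to the same block, then
\begin{equation}\label{eq:gradV}
\nabla_xV(\sigma)=-\theta\,[\varphi(x+1)-\varphi(x)]\,[\bar\varphi(\sigma(x+1))-\bar\varphi(\sigma(x))]=O(\theta/n).
\end{equation}
Let $\hat\nu_t$ be the law obtained by drawing the table $N$ from $\nu_t$, and then drawing a permutation from $\mu(\cdot\,|\,N)$.

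\begin{lemma}\label{lem:Gibbs}
As $n\to\infty$, we have $\|\nu_t-\hat\nu_t\|_{\mathrm{TV}}\to0$, uniformly over the times satisfying (\ref{eq:parameters}).
\end{lemma}

\section{Coupling to Poisson point processes}\label{sec:coupling}

Given a table $N$, assign a cell to each of $n$ points $Z_1,\dots,Z_n$, using $I_a\times I_b$ exactly $N_{ab}$ times. The points define a permutation $\pi(Z)$, which maps the rank of the abscissa of each point to the rank of its ordinate. This permutation has table $N$, and $\ell(\pi(Z))=\ell(\xi)$ for $\xi=\{Z_1,\dots,Z_n\}$.

If the points are independent and uniform in their cells, then the rankings within the vertical and horizontal strips are independent and uniform. So $\pi(Z)$ has law $u(\cdot\,|\,N)$. If instead their joint density is proportional to $e^{V(\pi(Z))}$, then $\pi(Z)$ has law $\mu(\cdot\,|\,N)$. This represents both $\bar\nu_t$ and $\hat\nu_t$ by point processes.

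Following \cite{MS}, we say that the {\em resampling condition} holds with parameter $q\in(0,1]$ if the law of each point, given $N$ and the other points, has density between $q$ and $q^{-1}$ relative to the uniform law on its cell. For $\bar\nu_t$ it holds with $q=1$.

Moving one point within its cell multiplies $\pi(Z)$, on each side, by at most $2w$ adjacent transpositions from $G$. By (\ref{eq:gradV}) and the identity $V(\sigma^{-1})=V(\sigma)$, this changes $V$ by $O(\theta/K)$. Hence for $\hat\nu_t$ the condition holds with
\begin{equation}\label{eq:q}
q=e^{-C\theta/K}.
\end{equation}

The next lemma is the coupling of Mueller and Starr \cite[Section 8]{MS}, adapted to treat all cells at once.

\begin{lemma}\label{lem:coupling}
Assume the resampling condition with parameter $q$, and fix numbers $m^\pm_{ab}\ge0$. One can construct $(N,\xi)$ together with
\begin{itemize}
\item Poisson variables $M^\pm_{ab}$ with means $m^\pm_{ab}$, independent of $N$, and
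\item Poisson processes $\Pi^-$ and $\Pi^+$, with constant intensity on each cell, and with mean numbers of points $q^2m^-_{ab}$ and $q^{-2}m^+_{ab}$ in $I_a\times I_b$,
\end{itemize}
so that the following holds inside each cell $I_a\times I_b$. The process $\Pi^-$ has at most $M^-_{ab}$ points there, and
$$
M^-_{ab}\le N_{ab}\ \Longrightarrow\ \Pi^-\subseteq\xi,\qquad\qquad
N_{ab}\le M^+_{ab}\ \Longrightarrow\ \xi\subseteq\Pi^+ .
$$
\end{lemma}

\section{Completion of the Proofs}\label{sec:completion}

\begin{proofof}{Theorem \ref{thm:LLN}}
Since $\ell\le n\le C\sqrt W\Lambda$, we may assume that $W$ is large. Choose
$$
K=\lfloor nW^{-2/3}\rfloor,\qquad \epsilon=W^{-1/12},\qquad m^\pm_{ab}=(m_{ab}\pm W^{1/4})_+ .
$$
Then $w$ is of order $W^{2/3}$, and $m_{ab}\le CW^{1/3}$. Let $\xi$ represent $\bar\nu_t$, and apply Lemma \ref{lem:coupling} with $q=1$. Deleting a point lowers $\ell$ by at most one, so
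$$
\ell(\Pi^-)-\sum_{a,b}M^-_{ab}\mathbf 1\{M^-_{ab}>N_{ab}\}\ \le\ \ell(\xi)\ \le\ \ell(\Pi^+)+\sum_{a,b}N_{ab}\mathbf 1\{N_{ab}>M^+_{ab}\}.
$$
By (\ref{eq:Bernstein}) and $\sum m_{ab}=n$, each of the two sums has expectation at most $2n\exp(-cW^{1/6})\le C\epsilon\Lambda$.

Extend $p_t$ to $(0,n]^2$ by rounding its arguments up. By Lemma \ref{lem:heat}, the intensities of $\Pi^\pm$ differ from $p_t$ by at most $C\epsilon/W$. By the same lemma and the Cauchy--Schwarz inequality, the intensity of $\Pi^+$ is at most $r(x)r(y)$, where
$$
r(x)=\big(p_t(x,x)+C\epsilon/W\big)^{1/2}.
$$
We have $2\int_0^nr\le(1+C\epsilon)\Lambda$. Proposition \ref{prop:uniform}(a) and $\Lambda\ge c\sqrt W$ therefore give
$$
\E(\ell(\Pi^+)-\Lambda)_+\le C\epsilon\Lambda+C\Lambda^{1/3}\le C\epsilon\Lambda .
$$

For the lower bound we use a diagonal path of boxes. Divide $(0,n]$ into intervals $B$ with lengths between $\epsilon W$ and $2\epsilon W$. On $B\times B$, the intensity of $\Pi^-$ is at least $(1-C\epsilon)\max_{x\in B}p_t(x,x)$. This constant intensity gives a mean of at least $cW^{5/6}$ points. So Proposition \ref{prop:uniform}(a) yields
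$$
\E\,\ell(\Pi^-\cap(B\times B))\ge2(1-C\epsilon)\int_B\sqrt{p_t(x,x)}\,dx .
$$
Chains in successive boxes can be joined, and hence $\E\ell(\Pi^-)\ge(1-C\epsilon)\Lambda$. Using $|a|=2a_+-a$, we conclude that $\E|\ell(\xi)-\Lambda|\le C\epsilon\Lambda$. In particular, $\bar\ell(N):=\E[\ell(\xi)\,|\,N]$ satisfies
\begin{equation}\label{eq:conditionalmean}
\E|\bar\ell(N)-\Lambda|\le C\epsilon\Lambda .
\end{equation}

It remains to pass from $\bar\nu_t$ to $\nu_t$. Given $N$, the points of $\xi$ are independent. Removing one lowers $\ell(\xi)$ by $0$ or $1$, and these decrements sum to at most $\ell(\xi)$. For such a self-bounding function, \cite[Theorem 6.12]{BLM} states that
$$
\log\E\big[e^{s(\ell(\xi)-\bar\ell(N))}\,\big|\,N\big]\le(e^s-1-s)\,\bar\ell(N)\qquad\text{for all real }s.
$$
Taking $s=\pm\epsilon$, the conditional mean of $e^{\epsilon|\ell(\xi)-\bar\ell(N)|}$ is at most $2e^{\epsilon^2\bar\ell(N)}$. Apply the entropy inequality $\int X\,d\nu\le H(\nu\,|\,\nu')+\log\int e^Xd\nu'$ conditionally on $N$, and then average over $N$. This gives
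$$
\epsilon\,\E\big|\ell(\sigma_t)-\bar\ell(N(\sigma_t))\big|\le H(\nu_t\,|\,\bar\nu_t)+\log2+C\epsilon^2\Lambda .
$$
By Lemma \ref{lem:entropy}, the entropy on the right is at most $CnW^{-2/3}\log^2W\le C\epsilon^2\Lambda\log^2W$. Also $\log 2\le C\epsilon^2\Lambda$. Together with (\ref{eq:conditionalmean}), this shows that
$$
\E|\ell(\sigma_t)-\Lambda|\le C\epsilon\Lambda\log^2W\le CW^{-1/13}\Lambda .
$$
\end{proofof}

\begin{proofof}{Theorem \ref{thm:cutoff}}
Write $t=t_n$. Since $\lambda=\pi^2n^{-2}(1+O(n^{-2}))$, we have $n^{1/3}\theta\to e^{-\beta}$. By passing to subsequences, we may treat each of the cases below separately.

First suppose that $\theta\le n^{-1/15}$, and use the parameters (\ref{eq:parameters}). Let $\xi$ represent $\hat\nu_t$. Apply Lemma \ref{lem:coupling} with $q$ as in (\ref{eq:q}) and
$$
m^\pm_{ab}=(1\pm\eta n^{-1/200})\,m_{ab}.
$$
Each $m_{ab}$ is of order $n/K^2$. By (\ref{eq:Bernstein}) and (\ref{eq:Kbounds}),
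\begin{equation}\label{eq:sandwich}
\P\{\Pi^-\subseteq\xi\subseteq\Pi^+\}\ge1-4K^2\exp(-cn^{1/100})\to1 .
\end{equation}
Rescale $(0,n]^2$ to the unit square, and put $\Phi(x)=\sqrt2\cos(\pi x)$. By (\ref{eq:onemode}) and (\ref{eq:q}), both $\Pi^-$ and $\Pi^+$ have intensity
\begin{equation}\label{eq:intensity}
n\big(1+\theta\Phi(x)\Phi(y)+o(\eta)\big),
\end{equation}
uniformly in $x$ and $y$.

Fix $\kappa\in(0,1)$. Set $v^\pm=n(1+\theta\pm\kappa\eta)$, and consider the probability density
$$
r(x)=\frac{1+\theta\Phi(x)^2/2}{1+\theta/2}.
$$
Expanding the product gives
$$
v^\pm r(x)r(y)=n\Big(1+\theta\Phi(x)\Phi(y)+\frac\theta2\big(\Phi(x)-\Phi(y)\big)^2\pm\kappa\eta+O(\eta^2)\Big).
$$
For large $n$, the expression with the plus sign exceeds (\ref{eq:intensity}) everywhere. The expression with the minus sign is less than (\ref{eq:intensity}) on the strip $|x-y|\le\sqrt\kappa/5$.

Since $r\to1$ uniformly, Proposition \ref{prop:uniform}(c) shows that the longest chains for the intensity $v^-r(x)r(y)$ lie in this strip with probability tending to one. From (\ref{eq:sandwich}), Lemma \ref{lem:Gibbs} and monotonicity of $\ell$, we obtain, uniformly in $k$,
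\begin{equation}\label{eq:final}
\P\{L(v^+)\le k\}-o(1)\le\P\{\ell(\sigma_t)\le k\}\le\P\{L(v^-)\le k\}+o(1).
\end{equation}
Moreover $2\sqrt{v^\pm}=2\sqrt n+(\theta\pm\kappa\eta+O(\eta^2))\sqrt n$. If $\beta>-\infty$, then $n^{1/3}\eta$ is bounded, and the theorem follows from Proposition \ref{prop:uniform}(b) on letting $\kappa\to0$. If $\beta=-\infty$, then eventually $\eta=\theta$ and $\theta\sqrt n\gg n^{1/6}$. Taking $\kappa=1/2$ in (\ref{eq:final}) gives the limit $0$.

Now suppose that $\theta>n^{-1/15}$, so that $\beta=-\infty$. We must show that $n^{-1/6}(\ell(\sigma_t)-2\sqrt n)\to\infty$ in probability. There are three cases.
\begin{itemize}
\item Suppose $W\ge n^{14/15}$. By (\ref{eq:kernel}), $np_t(x,x)\ge1+\theta\varphi(x)^2$, and hence $\Lambda\ge2\sqrt n(1+\theta/3)$. Since $W^{-1/13}=o(\theta)$, Theorem \ref{thm:LLN} gives $\ell(\sigma_t)\ge2\sqrt n(1+\theta/5)$ with probability tending to one.
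\item Suppose $W<n^{14/15}$ and $W\to\infty$. Then $\Lambda\ge cn^{8/15}$, and Theorem \ref{thm:LLN} again suffices.
\item Suppose $t$ is bounded. The even sites are untouched up to time $t$ independently, each with probability at least $e^{-2t}$. Untouched sites are fixed points, so $\ell(\sigma_t)$ is of order $n$ with probability tending to one.
\end{itemize}
This completes the proof, subject to the lemmas.
\end{proofof}

\section{Proofs of Lemmas \ref{lem:heat}, \ref{lem:entropy} and \ref{lem:coupling}}\label{sec:lemmas}

\begin{proofof}{Lemma \ref{lem:heat}}
We have $\lambda_k\ge4k^2/n^2$ and $|\varphi_k(x+1)-\varphi_k(x)|\le Ck/n$. Substitution in (\ref{eq:kernel}) gives $p_t(x,y)\le1/n+C/\sqrt t$ and $|p_t(x+1,y)-p_t(x,y)|\le C/t$. The inequality for $p_t(x,y)^2$ holds because $p_t$ is a positive semidefinite matrix.

The walk on the segment is the image of the walk on $\mathbf Z$ under a $1$-Lipschitz folding map. Therefore
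\begin{equation}\label{eq:displacement}
\sum_yp_t(x,y)(y-x)^2\le\min\{2t,n^2\}.
\end{equation}
So $p_{t/2}(x,\cdot)$ gives mass at least $3/4$ to the sites within distance $2W$ of $x$. The Cauchy--Schwarz inequality now gives $p_t(x,x)=\sum_yp_{t/2}(x,y)^2\ge c/W$.

Finally, $\lambda_2/\lambda=4\cos^2(\pi/2n)\ge2$, and $\lambda_k/\lambda\ge4k^2/\pi^2\ge k$ for $k\ge3$. Thus $\sum_{k\ge2}e^{-\lambda_kt}\le\sum_{k\ge2}\theta^k$, which proves (\ref{eq:onemode}).
\end{proofof}

\begin{proofof}{Lemma \ref{lem:entropy}}
(a) The generator of the process is $\Omega=\sum_x\nabla_x$. It satisfies
\begin{equation}\label{eq:parts}
\sum_x\langle\nabla_xg\,\nabla_xh\rangle=-2\langle g\,\Omega h\rangle .
\end{equation}
Since $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$,
$$
H'(t)=-\frac12\sum_x\langle\nabla_xf_t\,\nabla_x\log f_t\rangle\le-2D(t).
$$
The functional $f\mapsto\sum_x\langle(\nabla_x\sqrt f)^2\rangle$ is convex and invariant under left translations. Also $f_{s+t}(\sigma)=\E f_t(\sigma_s^{-1}\sigma)$ is an average of left translates of $f_t$. Hence $D(s+t)\le D(t)$.

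(b) The logarithmic Sobolev inequality for random transpositions \cite{DSC,LY} states that, under the uniform measure on $S_k$,
$$
\operatorname{Ent}(g^2)\le\frac{C\log(2k)}k\sum_{x<y}\big\langle(g(\sigma\cdot(x\,y))-g(\sigma))^2\big\rangle ,
$$
where $\operatorname{Ent}(f)=\langle f\log(f/\langle f\rangle)\rangle$. Each transposition is a product of fewer than $2k$ adjacent ones, with none used more than twice. So each term of the sum is at most $4k\sum_z\langle(\nabla_zg)^2\rangle$, and
\begin{equation}\label{eq:LSI}
\operatorname{Ent}(g^2)\le Ck^2\log(2k)\sum_{x=1}^{k-1}\langle(\nabla_xg)^2\rangle .
\end{equation}

Let $P_0$ and $Q_0$ be the Markov kernels that multiply by a uniform element of $G$ on the right and on the left, respectively. They commute, and $\bar\nu_t=\nu_tQ_0P_0$. Tensorizing (\ref{eq:LSI}) over the blocks, and averaging over the cosets $\sigma G$, gives
$$
H(\nu_t\,|\,\nu_tP_0)\le Cw^2\log(2w)D(t).
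$$
Invariance under inversion gives the same bound for $Q_0$. By the chain rule and the data processing inequality,
$$
H(\nu_t\,|\,\bar\nu_t)=H(\nu_t\,|\,\nu_tP_0)+H(\nu_tP_0\,|\,\nu_tQ_0P_0)\le H(\nu_t\,|\,\nu_tP_0)+H(\nu_t\,|\,\nu_tQ_0).
$$

(c) By (a), $2tD(t)\le H(0)-H(t)$. The right side is the Shannon entropy of $\sigma_t$, which is at most the sum of the entropies of the variables $\sigma_t(x)$. By (\ref{eq:displacement}), each of these is at most $C\log(2W)$. Since $t\ge W^2$, the claim follows.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:coupling}}
Give each cell a stream of proposals, arriving at the times of a rate one Poisson process. A proposal consists of a uniform point $U$ of the cell and a uniform mark $T\in[0,1]$. All these variables are independent of each other and of $N$.

Given $N$, we generate $Z_1,\dots,Z_n$ in order. Let $\rho_i$ be the conditional density of $Z_i$ given $N,Z_1,\dots,Z_{i-1}$, relative to the uniform law on its cell. It is an average of conditional densities given all the other points, so $q\le\rho_i\le q^{-1}$. Examine the unused proposals of that cell in order, and let $Z_i$ be the first $U$ for which $T\le q\rho_i(U)$. The proposals not yet examined remain independent with their original law. So this rejection sampling gives the points the required joint law. Every examined proposal with $T\le q^2$ is accepted.

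In the cell $I_a\times I_b$, let $M^-_{ab}$ count the proposals arriving by time $m^-_{ab}$. Let $\Pi^-$ consist of those among them with $T\le q^2$. At least $N_{ab}$ proposals are examined, which proves the first implication.

Let $\Pi^+$ consist of all proposals arriving by time $q^{-2}m^+_{ab}$, and let $M^+_{ab}$ count those among them with $T\le q^2$. If $M^+_{ab}\ge N_{ab}$, all $N_{ab}$ points have been accepted by that time. This proves the second implication.
\end{proofof}

\section{Proof of Lemma \ref{lem:Gibbs}}\label{sec:hard}

This proof has three steps. We first express the error in a linear approximation to $\nabla_x\sqrt{f_t}$ in terms of $D(t)$. We then compute $D(t)$ to leading order, which shows that the error is small. Finally, a Poincar\'e inequality turns this into a bound in total variation.

We use the time variable $s=\lambda t$, so that $\theta=e^{-s}$. Put
$$
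\tilde H(s)=H(s/\lambda),\qquad J(s)=\frac2\lambda D(s/\lambda).
$$
By Lemma \ref{lem:entropy}(a), $J$ is non-increasing and
\begin{equation}\label{eq:dissipation}
\int_s^\infty J(r)\,dr\le\tilde H(s).
\end{equation}
We take $n$ large. Until (\ref{eq:parameters}) is invoked, $s\ge1$ is arbitrary.

\subsection{Completing a square}

Let $F(\sigma)=\sum_x\varphi(x)\varphi(\sigma(x))$. Then
\begin{equation}\label{eq:gradF}
\nabla_xF(\sigma)=-[\varphi(x+1)-\varphi(x)]\,[\varphi(\sigma(x+1))-\varphi(\sigma(x))].
\end{equation}
Summation by parts gives $\Omega F=-\lambda F$. Since $F=n$ at the identity, $\E F(\sigma_t)=n\theta$. We claim that
\begin{equation}\label{eq:carre}
\E\sum_x(\nabla_xF(\sigma_t))^2\le\lambda n\big(2+C\theta+C/n\big).
\end{equation}
We have $\sum_x(\varphi(x+1)-\varphi(x))^2=\lambda n$, and (\ref{eq:onemode}) gives $\E\varphi(\sigma_t(x))^2\le1+C\theta$. By invariance under inversion, it therefore suffices to show that $a(t)\ge-C\theta-C/n$. Here $a(r)=\E\varphi(Y_r)\varphi(Y'_r)$, and $Y_r,Y'_r$ are the positions of cards $x$ and $x+1$ at time $r$.

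The generator of this pair agrees with that of two independent walks, except when the cards are adjacent. In that case a swap replaces the two jumps onto each other. Hence
$$
a'(r)=-2\lambda a(r)-\E\big[(\varphi(Y_r)-\varphi(Y'_r))^2;\,|Y_r-Y'_r|=1\big]
\ge-2\lambda a(r)-\frac C{n^2}\P\{|Y_r-Y'_r|=1\}.
$$
For $\lambda r\ge1$, the mean number of these two cards in $\{y,y+1\}$ is at most $C/n$. By Proposition \ref{prop:BBL}, both are there with probability at most $C/n^2$. So they are adjacent with probability at most $C/n$. For $\lambda r<1$ we bound that probability by one. Integrating the differential inequality gives $a(t)\ge-C\theta^2-C/n$, and (\ref{eq:carre}) follows.

For a function $g$ on $S_n$, write $A_xg(\sigma)=\frac12(g(\sigma)+g(\sigma\tau_x))$. From now on let $g=\sqrt{f_t}$, and define
$$
R=\sum_x\Big\langle\Big(\nabla_xg-\frac\theta2\,\nabla_xF\,A_xg\Big)^2\Big\rangle .
$$
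Expand the square. The first term is $D(t)$. Since $2A_xg\,\nabla_xg=\nabla_xf_t$, equation (\ref{eq:parts}) shows that the cross term is $\theta\langle f_t\,\Omega F\rangle=-\lambda n\theta^2$. For the last term, note that $(A_xg)^2\le A_xf_t$ and that $(\nabla_xF)^2$ is invariant under $\sigma\mapsto\sigma\tau_x$. So this term is at most $\theta^2/4$ times the left side of (\ref{eq:carre}). Altogether,
\begin{equation}\label{eq:square}
0\le\frac2\lambda R\le J(s)-n\theta^2+C(n\theta^3+\theta^2).
\end{equation}

\subsection{The entropy to leading order}

For the moment let the number $K$ of blocks be arbitrary. The uniform probability of a table $N$ is
$$
u(N)=\frac{\prod_a(w_a!)^2}{n!\,\prod_{a,b}N_{ab}!}.
$$
Put $u_{ab}=w_aw_b/n$. Since $\nu_t(N)\le1$, Stirling's formula gives
$$
H(\bar\nu_t\,|\,u)\le-\E\log u(N)\le\sum_{a,b}\E\Big[N_{ab}\log\frac{N_{ab}}{u_{ab}}\Big]+CK^2\log n .
$$
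By $\log z\le z-1$ and Proposition \ref{prop:BBL},
$$
\E\big[N_{ab}\log(N_{ab}/m_{ab})\big]\le\operatorname{Var}(N_{ab})/m_{ab}\le1 .
$$
The log-sum inequality gives
$$
\sum_{a,b}m_{ab}\log\frac{m_{ab}}{u_{ab}}\le\sum_{x,y}p_t(x,y)\log(np_t(x,y))\le\frac{n\theta^2}2+Cn\theta^3 .
$$
In the last step we used (\ref{eq:onemode}) and the bound $(1+z)\log(1+z)\le z+z^2/2+|z|^3$, with $z=np_t(x,y)-1$. The linear terms sum to zero.

Now $H(t)=H(\nu_t\,|\,\bar\nu_t)+H(\bar\nu_t\,|\,u)$. By Lemma \ref{lem:entropy}(b), the first term is at most $CK^{-2}J(s)\log n$. Also $J(s)\le J(1)\le\tilde H(0)\le n\log n$. We may therefore take $K=\lceil(1+J(s))^{1/4}\rceil\le n$, and obtain
\begin{equation}\label{eq:twoscale}
\tilde H(s)\le\frac{n\theta^2}2+Cn\theta^3+C\sqrt{1+J(s)}\,\log n .
\end{equation}

By (\ref{eq:dissipation}), (\ref{eq:twoscale}) and the arithmetic-geometric mean inequality,
$$
J(s+1)\le\tilde H(s)\le Cne^{-2s}+C\log^2n+e^{-3}J(s).
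$$
Starting from $J\le n\log n$ on $[1,2]$, induction gives $J(s)\le C(1+ne^{-2s})\log^2n$ for all $s\ge1$. Substituting this in (\ref{eq:twoscale}) yields
\begin{equation}\label{eq:Hsharp}
\tilde H(s)\le\frac{n\theta^2}2+C\mathcal E(s),\qquad \mathcal E(s):=n\theta^3+\sqrt{1+n\theta^2}\,\log^2n .
\end{equation}

On the other hand, (\ref{eq:square}) is a lower bound for $J$ on $[1,\infty)$. Integrating it gives $\int_s^\infty J\ge n\theta^2/2-C\mathcal E(s)$. For $s\ge2$ and $0<\delta\le1$, monotonicity of $J$, (\ref{eq:dissipation}) and (\ref{eq:Hsharp}) now imply
$$
\delta J(s)\le\tilde H(s-\delta)-\int_s^\infty J(r)\,dr\le\frac{e^{2\delta}-1}2\,n\theta^2+C\mathcal E(s).
$$
Thus $J(s)-n\theta^2\le C\delta n\theta^2+C\mathcal E(s)/\delta$.

From here on, assume (\ref{eq:parameters}), including its choice of $K$. Since $\theta\le n^{-1/15}$ and $n\eta^2\ge n^{1/3}$, we have $\mathcal E(s)\le Cn\eta^2\cdot n^{-1/15}$. Take $\delta=n^{-1/30}$ and return to (\ref{eq:square}). As $\lambda\le\pi^2/n^2$, we obtain
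\begin{equation}\label{eq:R}
n^2R\le Cn\eta^2\cdot n^{-1/30}.
\end{equation}

\subsection{A Poincar\'e inequality for the Boltzmann-Gibbs measure}

Let $\psi=(d\mu/du)^{1/2}$, which is a multiple of $e^{V/2}$. Let $h=g/\psi$, so that $d\nu_t=h^2d\mu$. Write $\|\cdot\|$ for the norm of $L^2(\mu)$. For $\tau_x\in G$, define the operator
$$
T_xk=\nabla_xk-2\tanh(\nabla_xV/4)\,A_xk .
$$
It is chosen so that $T_x\psi=0$.

Fix a block $I_a$ and a coset $\sigma G_a$, and let $\langle\cdot\rangle_*$ be the uniform average over that coset. By (\ref{eq:gradV}), every function $k$ satisfies
\begin{equation}\label{eq:forms}
\sum_{\tau_x\in G_a}\langle(T_xk)^2\rangle_*\ \ge\ \frac12\sum_{\tau_x\in G_a}\langle(\nabla_xk)^2\rangle_*-\frac{Cw\theta^2}{n^2}\langle k^2\rangle_* .
\end{equation}
Linearizing (\ref{eq:LSI}) around a constant shows that the first quadratic form on the right has second smallest eigenvalue at least $c/(w^2\log n)$. The subtracted coefficient is negligible in comparison, because (\ref{eq:Kbounds}) gives
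$$
\frac{w^3\theta^2\log n}{n^2}\le\frac{n\eta^2\log n}{K^3}\le4n^{1/50-1/7}\log n\to0 .
$$
By the min-max principle, the form on the left of (\ref{eq:forms}) also has second smallest eigenvalue at least $c/(w^2\log n)$. Its smallest eigenvalue is $0$, with eigenvector $\psi$.

Let $P_a$ be conditional expectation under $\mu$ given the coset $\sigma G_a$. On each coset, the orthogonal projection of $g$ onto $\psi$ is $\psi P_ah$. Averaging over cosets, we conclude that
$$
\|h-P_ah\|^2\le Cw^2\log n\sum_{\tau_x\in G_a}\langle(T_xg)^2\rangle .
$$

Let $P$ and $Q$ be conditional expectation under $\mu$ given $\sigma G$ and $G\sigma$, respectively. On a coset $\sigma G$, the function $V_2$ is constant and $V_1$ is a sum of one term for each block. So $\mu$ conditioned on that coset is a product measure, and the Efron--Stein inequality gives $\|h-Ph\|^2\le\sum_a\|h-P_ah\|^2$.

Comparing (\ref{eq:gradV}) with (\ref{eq:gradF}), and using $|\varphi-\bar\varphi|\le C/K$, we see that
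$$
\Big|2\tanh(\nabla_xV/4)-\frac\theta2\nabla_xF\Big|\le\frac{C\theta}{nK}\qquad\text{for }\tau_x\in G .
$$
Hence $\sum_{\tau_x\in G}\langle(T_xg)^2\rangle\le2R+C\theta^2/(nK^2)$. By (\ref{eq:R}) and (\ref{eq:Kbounds}),
\begin{equation}\label{eq:Poincare}
\|h-Ph\|^2\le C\log n\cdot\frac{n\eta^2}{K^2}\Big(n^{-1/30}+\frac1{K^2}\Big)\le Cn^{-1/75}\log n .
\end{equation}
Both $\mu$ and $h$ are invariant under inversion, so the same bound holds for $\|h-Qh\|^2$.

Finally, (\ref{eq:invariance}) gives $V(\gamma'\sigma\gamma)=V_1(\sigma\gamma)+V_2(\gamma'\sigma)$ for $\gamma,\gamma'\in G$. It follows that
$$
PQh(\sigma)=\frac{\sum_{\gamma,\gamma'}h(\gamma'\sigma\gamma)\,e^{V(\gamma'\sigma\gamma)}}{\sum_{\gamma,\gamma'}e^{V(\gamma'\sigma\gamma)}}=\E_\mu[h\,|\,N](\sigma).
$$
Call this function $h_0$. Then $\|h_0\|\le\|h\|=1$ and $\|h-h_0\|\le\|h-Ph\|+\|h-Qh\|$. The density of $\hat\nu_t$ relative to $\mu$ is $\E_\mu[h^2\,|\,N]$, and $h_0$ is a function of $N$. Therefore
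$$
2\|\nu_t-\hat\nu_t\|_{\mathrm{TV}}=\E_\mu\big|h^2-\E_\mu[h^2\,|\,N]\big|\le2\,\E_\mu|h^2-h_0^2|\le4\|h-h_0\| .
$$
By (\ref{eq:Poincare}), this tends to zero uniformly under (\ref{eq:parameters}). Lemma \ref{lem:Gibbs} is proved. \hfill$\square$

\end{document}
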